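# Exact local rules for computable planar tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernique and Sablik proved that a slope has *weak* colored local rules if and only if it is computable. We prove that the same slopes have *strong* rules. More generally, for a recursively closed set of slopes and a computable bound on the thickness, the set of all corresponding planar tilings is sofic. For a nonperiodic canonical tiling with computable plane, we give rules that define exactly its hull, are minimal and uniquely ergodic, and color almost every tiling in exactly one way. We also prove that a free minimal $\mathbb Z^d$-rotation of a torus, $d\ge2$, has a Markov partition if and only if it is computable.

## 1. Introduction

Throughout, $n>d\ge2$ and $r=n-d$. We use the conventions of [2], the journal version of [1].

Fix $v_1,\dots,v_n\in\mathbb R^d$. An *$n\to d$ tiling* is a face-to-face tiling of $\mathbb R^d$ by parallelotopes spanned by $d$ of these vectors. Replacing $v_i$ by $e_i$ lifts it to a surface made of unit $d$-faces of $\mathbb Z^n$. The tiling is *planar of thickness at most $t$* if its lift lies in a tube $E+[0,t]^n$, where $E$ is an affine $d$-plane. Its *slope* is the direction of $E$.

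A tiling is *canonical*, with plane $E$, if the tube $E+[0,1]^n$ has no integer point on its boundary and the lift consists of all the integer points and unit $d$-faces in this tube. The *hull* of a tiling is the closure of its translation orbit.

*Colored local rules* consist of finitely many colors and finitely many forbidden colored patches. A set of tilings is *sofic* if it is obtained by erasing the colors from the tilings allowed by such rules. Rules for a set $S$ of slopes are *weak* if they allow a thickness-one tiling of each slope in $S$, and allow only planar tilings with slope in $S$ and uniformly bounded thickness. They are *strong* if the bound is 1. The set $S$ is *recursively closed* if its complement is the union of a computable sequence of rational open balls.

### Previous results

The main theorem of [1] is that a slope has weak colored rules if and only if it is computable. The thickness bound obtained there is 4 for $3\to2$ tilings. The best general result I know is [2, Theorem 1]: a set of slopes has weak colored rules if and only if it is recursively closed. These rules enforce slopes rather than a prescribed set of tilings. In [2, §4.2] the authors conjecture soficity of the symbolic codings of thickness-one $3\to2$ tilings, and explain that without it they get only weak rules.

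Strong colored rules were known for special slopes and families, surveyed in [2, §2.4]. These include the Penrose and Ammann–Beenker tilings, a one-parameter family treated by Katz, and substitution tilings (most recently [10]).

Labbé constructed Markov partitions for toral $\mathbb Z^2$-rotations associated with the golden mean [6] and the metallic means [7]. See also [8] for the hat tilings, and [9] for Wang tiles attached to arbitrary quadratic irrationals. The introduction of [6] raises the possibility that such partitions exist only for algebraic parameters.

### New results

**Theorem A.** *Let $S$ be a recursively closed set of slopes and let $t\ge1$ be computable. The set $\mathcal P(S,t)$ of all planar tilings with slope in $S$ and thickness at most $t$ is sofic.*

Take $t=1$ and use the necessity part of [2, Theorem 1]. It follows that **a set of slopes of thickness-one tilings has strong colored local rules if and only if it is recursively closed**. A single such slope has strong rules if and only if it is computable.

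For a single nonperiodic slope we also control the colors.

**Theorem B.** *Let $\mathcal T_0$ be a canonical tiling with plane $E$, whose slope is computable and contains no nonzero integer vector. Assume that $E$ contains a computable point, or that the slope lies in no proper rational subspace. Then there are colored local rules such that:*

1. *erasing the colors gives exactly the hull of $\mathcal T_0$;*
2. *the space of colored tilings is minimal and uniquely ergodic;*
3. *almost every tiling of the hull has exactly one allowed coloring.*

Thus the colored and uncolored systems are measurably isomorphic. In particular, the colors add no eigenvalues.

A real $r\times d$ matrix $\alpha$ defines the rotation $\beta\mapsto\beta+\alpha x$ of $\mathbb T^r$, for $x\in\mathbb Z^d$. It is *free* if $\alpha x\notin\mathbb Z^r$ for all $x\ne0$. We write SFT for shift of finite type.

**Theorem C.** *For a free minimal $\mathbb Z^d$-rotation of $\mathbb T^r$, the following are equivalent:*

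1. *$\alpha$ is computable;*
2. *the rotation is a factor of a minimal, uniquely ergodic SFT, by a map that is one-to-one over a set of full measure;*
3. *the rotation has a Markov partition in the sense of [6];*
4. *the rotation is a factor of an SFT.*

For example, the rotation of the circle by $x_1\mathrm e+x_2\mathrm e^2$ has a Markov partition. We do not claim that the atoms are polyhedral, or that the number of colors is small.

### Method

We use the self-simulation technique of Durand, Romashchenko and Shen [3], which goes back to Gács. For minimality we adapt the diversification slots of Durand and Romashchenko [4]. A general soficity criterion based on self-simulation appears in [5]. We need control of fibers and minimality, so we give the whole construction.

There are two further ingredients. First, a huge patch of a digital plane has a short canonical description by the vertices of its convex hull. Second, we replace the periodic grids of [3] by slightly irregular grids, which are themselves digital planes. These grids can be read from eigenfunctions of the original tiling, so that the tiling almost surely determines the hierarchy.

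## 2. Slabs, grids and towers

Write $|\cdot|$ for the sup norm and $\|\cdot\|$ for the $\ell^1$ norm. The corresponding lattice balls about $0$ are $Q(R)$ and $B(R)$.

### 2.1 Codes

A finite set $K$ with $K=\operatorname{conv}(K)\cap\mathbb Z^n$ is determined by the sorted list of vertices of $\operatorname{conv}K$. We call this list its *code*. We use the following theorem, which rests on Lenstra's algorithm [11].

**Integer hull theorem** ([12, 13]). *In fixed dimension, given rational inequalities defining a polytope $P$, one can list the vertices of $\operatorname{conv}(P\cap\mathbb Z^n)$ in polynomial time.*

In fixed dimension one can also pass between vertices and inequalities in polynomial time. So one can recognize codes, translate coded sets, intersect them with rational polyhedra, compare them, and find their lexicographically least points, all in polynomial time.

Call $Y\subset\mathbb Z^n$ *$q$-polyhedral* if its intersection with every box is cut out of that box by $q$ real affine inequalities, weak or strict. The inequalities may depend on the box.

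For fixed $n,q$, the set $Y\cap Q(R)$ then has a code of length $(\log R)^{O(1)}$. Indeed, replace each inequality by a form $a\cdot m+b$ that is $\ge0$ at the points of $Q(R)$ satisfying it and $\le-1$ at the others. These requirements are a feasible linear system in $n+1$ unknowns with coefficients bounded by $R$. Such a system has a rational solution with $O(\log R)$ bits. Now apply the theorem.

### 2.2 Slabs

A *slab of width $w$* is a set $Y\subset\mathbb Z^d\times\mathbb Z^r$ with all fibers $Y_x$ nonempty, such that $|y-y'|\le w$ whenever $y\in Y_x$, $y'\in Y_{x'}$ and $\|x-x'\|\le1$. Let $h_Y(x)$ be the lexicographically least point of $Y_x$.

Record at each $x$ the set $Y_x-h_Y(x)$ and the increments $h_Y(x+e_i)-h_Y(x)$. This identifies slabs of width $w$, modulo vertical translation, with the points of a $\mathbb Z^d$-SFT. Indeed, increments define a function as soon as they sum to zero around unit squares.

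### 2.3 Grids and towers

A *grid of mesh $N$* is a map $\varphi:\mathbb Z^d\to\mathbb Z^d$ such that
$$|\varphi(z+e_i)-\varphi(z)-Ne_i|\le1\quad\text{for all }z,i.$$
Its image is a *net*, and the points of a net are *anchors*.

Let $\kappa$ be a large integer and put $N_k=2^{\kappa+k}$. Take copies $L_0,L_1,\dots$ of $\mathbb Z^d$, and put $L_{-1}=\mathbb Z^r$. A *tower* $\tau$ consists of a slab $Y\subset L_0\times L_{-1}$ and grids $\varphi_k:L_k\to L_{k-1}$ of mesh $N_k$, for $k\ge1$. Its *layers* are $G_0=Y$ and $G_k=\operatorname{graph}\varphi_k$. We identify towers that differ by translations of the $L_k$ with $k\neq0$.

For $0\le j\le k$ put
$$\Phi_{jk}=\varphi_{j+1}\circ\dots\circ\varphi_k,\qquad P_{jk}=N_{j+1}\cdots N_k,\qquad R_k=2dP_{0,k+1}.$$
A grid satisfies $\|\varphi(z+u)-\varphi(z)-Nu\|\le d\|u\|$, and $\prod_k(1+d/N_k)\le1.1$ for large $\kappa$. Hence
$$\|\Phi_{jk}(z+u)-\Phi_{jk}(z)-P_{jk}u\|\le P_{jk}\|u\|/10.\tag{1}$$

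We will use two consequences.

**Walking.** If $\|x-\Phi_{jk}(z)\|>dP_{jk}$, then moving $z$ to a suitable neighbor strictly decreases this distance. It suffices to move along the largest coordinate of the difference.

**Spreading.** Suppose sets $F_j\subset L_j$ satisfy $F_j\subset\varphi_{j+1}(F_{j+1})+Q(2N_{j+1})$ for $j<k$. Summing a geometric series gives
$$F_j\subset\Phi_{jk}(F_k)+B(3dP_{jk}).\tag{2}$$

**Lemma 1.** *For large $N$, a nonempty set $\Lambda\subset\mathbb Z^d$ is a net of mesh $N$ if and only if its points are more than $3N/4$ apart and, for all $p\in\Lambda$ and all $i$, it has a point within distance 1 of each of $p\pm Ne_i$. Here distances are in the sup norm. A net determines its grid up to translation of the source.*

*Proof.* Necessity is immediate. Also, every site is within $N/2+2d$ of any net: walk to within $dN$, and then round the remaining displacement divided by $N$.

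Conversely, let $S_i(p)$ be the point of $\Lambda$ near $p+Ne_i$. By separation, the $S_i$ are commuting bijections. Thus $z\mapsto S_1^{z_1}\cdots S_d^{z_d}p$ is a grid with image in $\Lambda$. Its image comes within $3N/4$ of every site, so it is all of $\Lambda$. Every grid with image $\Lambda$ has this form. ∎

The *descent* of $z\in L_k$ is defined by $z_j=\Phi_{jk}(z)$ for $0\le j\le k$, and $z_{-1}=h_Y(z_0)$. The *$k$-patch of radius $R$ at $z$* is the tuple
$$K_j=\{(u,u'):\ u\in B(R),\ (z_j+u,\,z_{j-1}+u')\in G_j\},\qquad 0\le j\le k.$$
An abstract patch is a tuple of finite sets lying over $B(R)$, each having $0$ as the least point of its fiber over $0$.

**Theorem 2 (realization).** *Fix $w,q$. For each large $\kappa$, let $\mathfrak T_\kappa$ be the set of towers with slab of width $w$ that avoid a list of forbidden patches, enumerated by an algorithm with input $\kappa$. Assume that all layers of these towers are $q$-polyhedral.*

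*For large $\kappa$ there are an SFT $X$ and a translation-equivariant surjection $X\to\mathfrak T_\kappa$ with the following properties.*

*(a) The slab is a letter-to-letter image of the point of $X$.*

*(b) For each tower, its preimages all agree outside a set of sites of density zero.*

*(c) Suppose all towers of $\mathfrak T_\kappa$ have the same patches, and that in each of them, for each $k$, every occurring $k$-patch of radius $2R_k$ also occurs at a point of $\varphi_{k+1}(L_{k+1})$. Then $X$ is minimal.*

## 3. Construction of the SFT

Fix a level $k\ge0$, and write $N=N_{k+1}$ and $T=\lfloor\sqrt N\rfloor$. “Polynomial” means polynomial in $\kappa+k$.

A *level-$k$ state* is a string of length $\ell_k=(\kappa+k)^c$ that canonically encodes a *view* and a *control symbol*. The constant $c$ is fixed in §3.3. We impose site conditions on single states, and edge conditions on the states at $x$ and $x+e_i$. A configuration on $L_k$ is *valid* if it satisfies all of them. A condition fails whenever the data it uses are malformed.

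### 3.1 Views

A view is a tuple of codes of sets $K_0,\dots,K_k$ lying over $B(R_k)$. The *true view* at $z$ is the $k$-patch of radius $R_k$ at $z$. Since $\log R_k=O((\kappa+k)^2)$, the true views of towers in $\mathfrak T_\kappa$ have codes of polynomial length.

By (1), from the true view at $z$ one can compute, in polynomial time, the patch of radius $R_k/2$ at any site of $z+B(N)$.

**Edge condition.** Let $(K_j)$ and $(K'_j)$ be the views at $z$ and $z+e_i$. Put $\delta_k=e_i$, and let $\delta_{j-1}$ be the least point of the fiber of $K_j$ over $\delta_j$. For every $j$, we require that $K_j$ and $K'_j+(\delta_j,\delta_{j-1})$ coincide over $B(R_k)\cap(\delta_j+B(R_k))$. True views satisfy this condition.

**Site condition.** Run the following search for $2^{\lceil\sqrt{\kappa+k}\rceil}$ steps, and require that it find nothing. Enumerate the forbidden patches. For each forbidden $j$-patch with $j\le k$ and radius at most $P_{0k}$, use the view to test whether it occurs at a site of $z_j+B(dP_{jk})$. By (1), a true view contains all the information needed.

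The test asks for integer vectors $x_j,\dots,x_{-1}$, with $\|x_j\|\le dP_{jk}$, such that prescribed translates of each $(x_i,x_{i-1})$ belong, or do not belong, to $K_i$. Only finitely many translates matter, because slabs and grids have bounded increments. Nonmembership means violating one of the inequalities of $\operatorname{conv}K_i$.

For a fixed patch, the test is therefore a disjunction of polynomially many integer programs of fixed dimension. It takes polynomial time. The time budget is superpolynomial, so *each forbidden patch is tested at all sufficiently high levels*.

### 3.2 Control symbols

Let $\Lambda\subset L_k$ be a net of mesh $N$. For an anchor $p$, write $p_i=S_i(p)$. The *true chart* at $x$ is $(\Lambda-x)\cap Q(2N)$. A *chart* is any set that arises in this way from some net.

A chart is specified by the offset of one nearby anchor and the grid increments on a bounded box. Every partial grid on a box extends to a grid: extend $\varphi(z)-Nz$ using the nearest-point retraction onto the box. So charts have polynomial length and can be recognized in polynomial time.

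A control symbol consists of a chart and a *mark*. We now describe the marks.

**The circuit.** Let $M$ be a deterministic one-tape Turing machine, chosen in §3.3. At each anchor $p$, the square $p+[0,T)e_1+[0,T)e_2$ carries a space-time diagram of $M$. Each site stores three consecutive symbols of the machine configuration, so correctness is a nearest-neighbor condition. The machine finishes on its leftmost cell and idles there. The top left corner must show acceptance.

The bottom row contains, in fields of fixed polynomial lengths,
$$\langle M\rangle,\quad 1^\kappa,\quad 1^{k+1},\quad (p_i-p)_{i\le d},\quad V,\quad s,\ s^1,\dots,s^d.\tag{3}$$
Here $\langle M\rangle$ is the transition table, and $V$ codes the $k$-patch of radius $R_k/2$ at $p$. The strings $s,s^1,\dots,s^d$ have length $\ell_{k+1}$. Every other input symbol is checked by the site carrying it, using that site's chart and view.

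A *wire* equates bit $b$ of $s^i$ at $p$ with bit $b$ of $s$ at $p_i$. It goes $b$ steps in direction $e_2$, then follows $d$ axis-parallel segments whose displacements do not depend on $b$, and then goes $b$ steps in direction $-e_2$.

For fixed $p,i$, corresponding segments of different wires are disjoint. The first and last segments have different first coordinates, and the middle ones differ by multiples of $e_1+e_2$. So each site lies on boundedly many segments. Its mark consists of one bit for each such segment, and its diagram symbol if it has one. Marks thus belong to a finite alphabet independent of $k$ and $\kappa$.

The *circuit conditions* require that neighboring charts agree on their overlap, and that the marks obey the description above, with the layout read from the charts. These are site and edge conditions.

**Zone and slots.** The *zone* consists of the sites within sup-distance $T+1$ of some segment $p+[0,N]e_i$. A *block* is a translate of $\{0,1\}^d$. For large $\kappa$, every block that meets a square or a wire lies in the zone.

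The *slots* are the blocks
$$p+u+\{0,1\}^d,\qquad p\in\Lambda,\quad u\in10\mathbb Z^d\cap[N/4,N/3]^d.$$
They are at distance at least 9 from each other. Since $d\ge2$, they are far from the zone. Sites in neither the zone nor a slot are *free*. A chart determines the type (zone, slot or free) of its site and of the neighbors of that site.

The slots will display copies of pieces of the zone. A *candidate* is a block of control symbols whose charts are those of a block in the zone of some net, and whose marks are arbitrary. It is specified by one of $O(NT^{d-1})$ offsets and a bounded amount of further data. There are at least a constant times $N^d$ slot offsets $u$. So, for large $\kappa$, reading $u$ as a mixed-radix numeral gives a polynomial-time map from slot offsets **onto** candidates. Meaningless numerals are sent to a fixed *default* candidate, a block of the zone that meets no square or wire and has empty marks.

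The *filling* of a slot is its candidate if that candidate, together with the true views on the slot, satisfies the circuit conditions inside the block. Otherwise the filling is the default. This test uses views only through the field $V$ of a purported anchor at distance $O(T)$. Hence a site adjacent to the slot can compute the filling from its own true view and chart.

**Control conditions.** Every chart must be of zone or free type, and the site circuit conditions must hold.

Call an edge a *seam* if the chart at one end is free and says that the other end lies in a slot. On a seam, that other end must carry the control symbol of the filling, as computed by the free end. On all other edges we impose the edge circuit conditions.

**Lemma 3.** *A configuration with true views satisfies the control conditions if and only if there is a net $\Lambda$ whose slots carry their fillings, and outside whose slots the charts are true and the circuit conditions hold. This net is unique.*

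*Proof.* Sufficiency follows from the definitions.

Conversely, suppose a free chart shows an adjacent slot $D$. The *shell* of $D$, the set of sites at sup-distance 1 from $D$, is connected because $d\ge2$. Suppose a shell site $y$ has a free chart showing the anchor of $D$, and let $y'$ be an adjacent shell site. The edge $yy'$ is not a seam as seen from $y$. Nor is it one as seen from $y'$, since fillings have charts of zone type. So the two charts agree on their overlap. The chart of $y'$ therefore shows the same anchor, and is free.

Thus the whole shell is free and shows $D$. Every site of $D$ is adjacent to the shell, so $D$ carries its filling. Call such a block $D$ a *hole*. Shells avoid all holes, and every seam has an end in a hole.

A cube of side at least 5 stays connected when the holes are removed. Indeed, its intersection with a shell is connected, so paths can be rerouted around each hole. Apply this to the cube $p+Q(2N)$. All its sites outside holes agree on whether $p$ is an anchor. This defines a set $\Lambda$ for which every chart outside the holes is true.

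Every site is within distance 1 of a site outside the holes, so Lemma 1 shows that $\Lambda$ is a net. Each hole is a slot of $\Lambda$. Each slot of $\Lambda$ is a hole, since charts of slot type are prohibited. Finally, for any net as in the statement the slots are exactly the holes, and the remaining charts determine the net. ∎

### 3.3 The machine

On input (3), the machine $M$ checks the following.

- **(M1)** The state $s$ satisfies the site conditions of level $k+1$, and each pair $(s,s^i)$ satisfies the edge conditions of level $k+1$ in direction $e_i$.
- **(M2)** In the view of $s$, the set $K_{k+1}$ has fiber $\{0\}$ over $0$ and fiber $\{p_i-p\}$ over $e_i$. The restrictions of $K_0,\dots,K_k$ over $B(R_k/2)$ form the patch $V$.

This definition is not circular. The conditions in (M1) refer to a machine only through its transition table, which $M$ reads from its input. We first define $M$ for an arbitrary input table, and then write its own table in (3).

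Choose $c$ so that a true view, a chart and $\kappa$ further bits fit in a state. This choice does not depend on $M$, and a mark fits in $\kappa$ bits once $\kappa$ is large.

All checks take polynomial time, except for the truncated search. So the running time is $2^{O(\sqrt{\kappa+k})}$. For large $\kappa$ this is less than $T$, simultaneously for all $k$. Fix such a $\kappa$, and write $\mathfrak T=\mathfrak T_\kappa$.

Let $X$ consist of the pairs $(Y,s_0)$, where $Y$ is a slab of width $w$ and $s_0$ is a valid level-0 configuration whose views are the true views of $Y$. All these conditions have finite range. So $X$ is an SFT, and (a) will hold by definition.

## 4. Proof of Theorem 2

### 4.1 Every point of $X$ gives a tower in $\mathfrak T$

Suppose we have constructed $Y,\varphi_1,\dots,\varphi_k$ and a valid configuration $s_k$ with true views. Lemmas 3 and 1 give a grid $\varphi_{k+1}$. Let $s_{k+1}(z)$ be the field $s$ at the anchor $\varphi_{k+1}(z)$. The wires and (M1) show that $s_{k+1}$ is valid.

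We claim that its views are true. By (M2), their components $K_j$ with $j\le k$ are true over $B(R_k/2)$, and $K_{k+1}$ is true over $0,e_1,\dots,e_d$. Since $1.1P_{j,k+1}\le R_k/2$, the displacements $\delta_j$ used in the edge condition are the true ones.

Let $j\le k$ and $x\in z_j+B(R_{k+1})$. Walk from $z$ to a site $z'$ with
$$\|x-z'_j\|\le dP_{j,k+1}\le R_k/2.$$
The distance decreases along the walk, so $x$ stays within every view encountered. By the edge condition, all these views report the same fiber over $x$. The last report is true, so the first is true too. For $j=k+1$, walk to $x$ itself. This proves the claim.

By induction we get a tower. Suppose a forbidden $j$-patch occurs in it at $x$. For every $k\ge j$, some $z\in L_k$ satisfies $\|x-z_j\|\le dP_{jk}$. For large $k$ the search at $z$ finds the patch, contradicting validity. So the tower belongs to $\mathfrak T$.

### 4.2 Every tower in $\mathfrak T$ is obtained

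Fix $\tau\in\mathfrak T$. Any level-$(k+1)$ configuration $s_{k+1}$ with true views, valid or not, has an *expansion* $s_k$. To form it, write the true views, charts and fillings, put the states of $s_{k+1}$ on the input rows and wires, and run $M$. In §4.1, each $s_k$ is the expansion of $s_{k+1}$, by Lemma 3.

Expansion is local:

> **(L)** The state $s_k(x)$ depends only on the net and the true views in $x+Q(2N)$ and, if $x$ is in the zone, on the states $s_{k+1}(z)$ with $|\varphi_{k+1}(z)-x|\le2N$.

Let $\Delta_k$ be the set of sites $x$ where a site condition, or a condition on an edge $(x,x+e_i)$, fails. In an expansion only acceptance can fail, and only in the square of a site of $\Delta_{k+1}$. So (2) applies to the sets $\Delta_k$.

Choose the origins of $L_1,L_2,\dots$ so that $|\varphi_k(0)|\le N_k$. At a high level $K$, write the true views. On $B(10d+1)$ write empty marks and the charts of any net for which these sites are free. Elsewhere write arbitrary control symbols. Then $\Delta_K$ avoids $B(10d)$.

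Expand down to level 0. Apply (2) both to the sets $\Delta_k$ and to the sets $\{0\}$, and use (1). This shows that $\Delta_k$ is at distance at least $(9d-3d-3d)P_{kK}$ from $0$.

Let $K\to\infty$ and take a diagonal subsequence. We obtain valid configurations at all levels, each the expansion of the next. They give a preimage of $\tau$.

### 4.3 Proof of (b)

Let $U_k$ be the set of sites where two preimages of $\tau$ have different level-$k$ states. By (L), $U_k$ lies in the zone, and (2) applies to these sets.

The level-$k$ zone has upper density $O(N_{k+1}^{-1/2})$. By (1) and (2), the set $U_0$ has upper density $O(N_{k+1}^{-1/2})$ as well, with a constant depending only on $d$. Let $k\to\infty$.

### 4.4 Proof of (c)

Take two points of $X$, with configurations $(s_k)$, $(s'_k)$ and towers $\tau$, $\tau'$.

*Step 1: every block of $s_k$ occurs in $s'_k$.*

A block that is not contained in the zone meets no square or wire. Its states are then determined by a sufficiently large $(k+1)$-patch of $\tau$, and this patch also occurs in $\tau'$.

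Now let $y+\{0,1\}^d$ lie in the zone. Its control symbols form a candidate, which is assigned to some slot offset $u$. By (1), the $k$-patch of radius $2R_k$ at $y-u$ determines the views on the block. By hypothesis this patch occurs at an anchor $p$ of $\tau'$. The slot $p+u+\{0,1\}^d$ therefore has the same views as our block. So the candidate satisfies the circuit conditions there, and it is the filling. The two blocks are equal.

*Step 2: every finite pattern of $s_0$ is forced by one block at some level.*

Let $F_0$ be the support of the pattern. Let $F_{k+1}$ consist of the sites $z$ such that $\varphi_{k+1}(z)$ is within sup-distance $2N_{k+1}$ of $F_k$. In the sup norm,
$$\operatorname{diam}F_{k+1}\le\frac{\operatorname{diam}F_k+4N_{k+1}}{N_{k+1}-d}.$$
So we can choose $k$ with $\operatorname{diam}F_k\le5$.

If $F_k$ comes within $10T$ of an anchor $\varphi_{k+1}(z)$, the squares and wires that it meets involve only the states $s_{k+1}(z)$ and $s_{k+1}(z+e_i)$. Otherwise it meets no square, and meets the wires of at most one pair $(p,i)$, which carry a single state. In both cases the relevant states lie in one block $z+\{0,1\}^d$ with $z\in F_{k+1}$.

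For $j\le k$, the set $F_j$ lies within $O(P_{j,k+1})$ of $z_j$. The view at $z$ has radius $2dN_{k+2}P_{0,k+1}$. It therefore contains all the tower data that (L) needs to compute the states on $F_k,\dots,F_0$ in turn. So the block determines the original pattern.

By the two steps, any two points of $X$ have the same patterns. ∎

**Corollary 4.** *Every subshift of $q$-polyhedral slabs defined by a computably enumerable list of forbidden patterns is sofic.*

*Proof.* Apply Theorem 2 to the towers over these slabs that satisfy $\varphi_k(z+e_i)-\varphi_k(z)=N_ke_i$ everywhere. ∎

## 5. Towers determined by a rotation

Let $\alpha$ be a computable $r\times d$ matrix defining a free rotation, not necessarily minimal. Let $\beta_0\in\mathbb R^r$ be computable. Let $W\subset\mathbb R^r$ be a convex polytope with computable vertices that contains a translate of $[0,1]^r$.

For $m=(x,y)\in\mathbb Z^d\times\mathbb Z^r$ put $\gamma(m)=\alpha x-y$. Let $H$ be the closure of $\gamma(\mathbb Z^n)$, and let $\Theta=\beta_0+H$. Since $H$ is a closed subgroup containing $\mathbb Z^r$, it has the form $\{\beta:C\beta\text{ is integral}\}$ for an integer matrix $C$. The components of $\Theta$ are thus parallel affine subspaces. The rotation on $\Theta/\mathbb Z^r$ is minimal and uniquely ergodic.

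For $\beta\in\Theta$ put
$$Y_\beta=\{m\in\mathbb Z^n:\ \beta+\gamma(m)\in W\}.$$
These are $q$-polyhedral slabs of width $w$, for some fixed $q\ge 2d$ and $w$. They satisfy $Y_{\beta+\gamma(m)}=Y_\beta-m$.

Let $\mathbb F$ be the field generated by the coordinates of $\alpha$, of $\beta_0$ and of the vertices of $W$. Equality in $\mathbb F$ is decidable, given as finite data a transcendence basis and the minimal polynomial of a primitive element over it. Signs of nonzero elements are decidable by approximation.

Call $\beta\in\Theta$ *generic* if every affine function over $\mathbb F$ that vanishes at $\beta$ vanishes on the whole component of $\beta$. Generic points have full measure and are invariant under $\gamma(\mathbb Z^n)$. The sign of each affine function over $\mathbb F$ is constant near a generic point of $\Theta$.

Let $\Omega$ be the closure of the set of slabs $Y_\beta$ with $\beta$ generic. Modulo vertical translations it is a subshift.

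**Lemma 5.** *Each $Y\in\Omega$ is contained in $Y_\beta$ for exactly one $\beta\in\Theta$. This $\beta$ depends continuously on $Y$. If it is generic, then $Y=Y_\beta$.*

*Proof.* Write $Y=\lim Y_{\beta_j}$. The $\beta_j$ are bounded, so we may assume $\beta_j\to\beta$. Let $O$ be the interior of $W\cap\Theta$ in $\Theta$. It is bounded, and it is nonempty because $W$ contains generic points. We have
$$\{m:\beta+\gamma(m)\in O\}\subset Y\subset Y_\beta,$$
with equalities if $\beta$ is generic.

If also $Y\subset Y_{\beta'}$, the density of $\beta+\gamma(\mathbb Z^n)$ in $\Theta$ gives $O+\beta'-\beta\subset W\cap\Theta$. Hence $O+\beta'-\beta\subset O$, which forces $\beta'=\beta$. The map $Y\mapsto\beta$ is locally bounded and has a closed graph, so it is continuous. ∎

We thus have a factor map $\Omega\to\Theta/\mathbb Z^r$.

**Theorem 6.** *The subshift $\Omega$ is a letter-to-letter image of a minimal, uniquely ergodic SFT $X$, such that $X\to\Theta/\mathbb Z^r$ is one-to-one over a set of full measure.*

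*Proof.*

**Step 1: the grids.** We will choose integer matrices $C_k,D_k$, of sizes $d\times d$ and $d\times r$, starting with $C_0=I$ and $D_0=0$. We require that $A_k=C_k+D_k\alpha$ be invertible and that all entries of
$$J_k=A_{k-1}A_k^{-1}-N_kI$$
lie in $(-1,1)$. Put
$$\xi_k(a)=A_ka+D_k\beta,\qquad \varphi_k(z)=\big\lfloor\xi_{k-1}(\xi_k^{-1}(z))\big\rfloor,$$
where the floor is taken in each coordinate. Then $\varphi_k$ is a grid of mesh $N_k$ with a $2d$-polyhedral graph. Together with $Y_\beta$, these grids form a tower $\tau_\beta$.

For $m=(x,y)$ put
$$\mu_k(m)=C_kx+D_ky=A_kx-D_k\gamma(m)\in\mathbb Z^d.$$
Replacing $\beta$ by $\beta+\gamma(m)$ replaces $\xi_k(a)$ by $\xi_k(a+x)-\mu_k(m)$. Consequently:

> **(E)** The $k$-patches of $\tau_{\beta+\gamma(m)}$ at $z$ are those of $\tau_\beta$ at $z+\mu_k(m)$.

If $\beta$ is generic, a patch at a given site persists under small changes of $\beta$ in $\Theta$. By (E) and density, all generic towers have the same patches.

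**Step 2: the patches can be computed.** Given the matrices up to level $k$ and a radius $R$, we can compute the finite set of $k$-patches of radius $R$ in generic towers.

Indeed, by (E) it suffices to consider sites $z$ with $(z_0,z_{-1})=(0,0)$. Then $\beta\in W$, and by (1) the site $z$ lies in a computable finite set. For each such $z$ and each possible patch, the parameters $\beta\in W$ producing that patch at $z$ form a computable finite Boolean combination of half-spaces over $\mathbb F$. This set contains a generic point exactly when it has interior in one of the finitely many components of $\Theta$ that meet $W$. Linear elimination over $\mathbb F$ decides this.

**Step 3: every patch can be placed at an anchor.** Suppose the matrices up to level $k$ have been chosen, and write $N=N_{k+1}$. Fix a generic $\beta$ and a $k$-patch of radius $2R_k$ that occurs in $\tau_\beta$ at $z$.

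By (E), this patch also occurs at $z+N\mu_k(m)$ whenever $|\gamma(m)|$ is small enough. The $x$-components of these $m$ are relatively dense, because they are the return times of a rotation to a neighborhood of $0$. Since $A_k$ is invertible, the vectors $\mu_k(m)$ form a relatively dense set $G\subset\mathbb Z^d$.

The next grid has the form
$$\varphi_{k+1}(u)=Nu+\lfloor J_{k+1}u+b\rfloor$$
for some $b$. Suppose $J_{k+1}$ is invertible and sufficiently small. Then, whatever $b$ is, the set $J_{k+1}^{-1}(z-b+[0,1)^d)$ contains a ball large enough to meet $G$. At a point $u$ of the intersection, $\varphi_{k+1}(u)=z+Nu$. So our patch occurs at an anchor. There are finitely many patches of radius $2R_k$, so one smallness bound works for all of them.

By freeness and Kronecker's theorem, the matrices $C+D\alpha$ with $C,D$ integral are dense among real $d\times d$ matrices. So $J_{k+1}$ can indeed be made invertible and arbitrarily small.

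By Step 2, we can decide whether a given choice of $C_{k+1},D_{k+1}$ meets the requirements of Step 1 and places every such patch at an anchor. Take the first choice that does. The resulting sequence of matrices is computable from $\kappa$.

Let $\mathfrak T_\kappa$ consist of the towers all of whose patches occur in generic towers. All hypotheses of Theorem 2 hold, including those of (c). We obtain a minimal SFT $X$. Its slabs lie in $\Omega$ and include every generic $Y_\beta$, so $X$ maps onto $\Omega$.

**Step 4: a generic slab carries only one tower.** Let $\tau\in\mathfrak T_\kappa$ have slab $Y_\beta$, with $\beta$ generic. Write $\Lambda_k(\tau)=\Phi_{0k}(L_k)\subset\mathbb Z^d$, and fix $z\in L_k$.

For each $R$, the $k$-patch of radius $R$ at $z$ occurs in a generic tower $\tau_{\beta_R}$. By (E), we may arrange that the descent of this occurrence ends at the same point $(z_0,z_{-1})$. Then, as $R\to\infty$,
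$$Y_{\beta_R}\to Y_\beta\quad\text{and}\quad\Lambda_k(\tau_{\beta_R})\to\Lambda_k(\tau).$$
Lemma 5 gives $\beta_R\to\beta$. Since $\beta$ is generic, $\Lambda_k(\tau_{\beta_R})\to\Lambda_k(\tau_\beta)$. Thus $\Lambda_k(\tau)=\Lambda_k(\tau_\beta)$ for every $k$. Applying Lemma 1 level by level gives $\tau=\tau_\beta$.

**Step 5: almost every fiber is a single point.** Let $F\subset\Theta/\mathbb Z^r$ be the set of points with two preimages that differ at the origin. It is closed. For generic $\beta$, Lemma 5, Step 4 and Theorem 2(b) show that $\{x:\beta+\alpha x\in F\}$ has density zero. Averaging over large boxes and integrating in $\beta$ shows that $F$ has measure zero.

Outside the countably many translates of $F$ by the rotation, every fiber is a single point. Any invariant probability measure on $X$ projects to Haar measure, and is therefore uniquely determined. ∎

## 6. Proofs of Theorems A and B

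We color vertices. This is equivalent to coloring tiles, since a tile can record the colors of its vertices.

Let $v:\mathbb R^n\to\mathbb R^d$ be the linear map $e_i\mapsto v_i$. The lift of a tiling $\mathcal T$ is a continuous map $\lambda:\mathbb R^d\to\mathbb R^n$, affine on tiles, such that $v\circ\lambda$ is a translation. Write $Y(\mathcal T)$ for the lifted vertex set.

Let $E_0$ be the slope of a planar tiling. The restriction $v|_{E_0}$ is invertible, since $v$ maps the tube onto $\mathbb R^d$. After permuting coordinates, $E_0$ is the graph of a matrix over the first $d$ coordinates. Let $\mathrm{pr}$ be the projection onto those coordinates, and put $f=\mathrm{pr}\circ\lambda$.

**Lemma 7.** *Fix $t$. There are a neighborhood $U$ of $E_0$ and a set $\mathcal Z\supset\mathcal P(U,t)$ of tilings, defined by uncolored local rules, with the following property. For $\mathcal T\in\mathcal Z$, the map $f$ is a quasi-isometry and $Y(\mathcal T)$ is a slab, with uniform constants and width.*

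*Proof.* Put $A=\mathrm{pr}\circ(v|_{E_0})^{-1}$ and $\varepsilon=1/(4|A^{-1}|)$, using the operator norm. For small $U$ there is a constant $c_0$ such that every tiling of $\mathcal P(U,t)$ satisfies
$$|f(a)-f(b)-A(a-b)|\le\varepsilon|a-b|+c_0.$$
Fix $\rho>c_0/\varepsilon$. Let $\mathcal Z$ consist of the tilings whose patches of radius $\rho$ all occur in $\mathcal P(U,t)$. Cutting a segment into pieces of length at most $\rho$ gives the same inequality on $\mathcal Z$, with $2\varepsilon$ in place of $\varepsilon$. So $f$ is a quasi-isometry with uniform constants.

For any $x$, the map $a\mapsto a-A^{-1}(f(a)-x)$ sends a large ball into itself. By Brouwer's theorem, $f$ is onto. Each tile maps onto a face of the unit cubical lattice, so each integer point is the image of a vertex. Thus all fibers of $Y(\mathcal T)$ are nonempty, and the quasi-isometry bound gives a uniform width. ∎

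Within $\mathcal Z$, colorings of $\mathbb Z^d$ therefore correspond bijectively to vertex colorings that are constant on the fibers of $f$. This constancy is a local rule. So is any finite-range condition on $Y(\mathcal T)$ and the coloring.

### Proof of Theorem A

The slopes that occur in $\mathcal P(S,t)$ form a compact set, by compactness of the space of tilings. Cover it by finitely many neighborhoods $U$ from Lemma 7, each a closed rational box in matrix coordinates. A finite union of sofic sets is sofic: use disjoint palettes and require adjacent vertices to use the same one. So it suffices to treat $\mathcal P(S\cap U,t)$.

The full tubes $\mathbb Z^n\cap(E+[0,t]^n)$ with slope in $U$ are $q$-polyhedral slabs of width $w$, for some fixed $q,w$. Let $\Omega'$ consist of all $q$-polyhedral slabs of width $w$ that are contained in such a tube with slope in $S\cap U$.

We check that $\Omega'$ is defined by enumerable forbidden patterns. Being $q$-polyhedral on a given box is decidable by linear programming. By compactness, a slab lies in a suitable tube if each of its finite subsets does. For a finite set $F$, the slopes in $U$ for which no tube contains $F$ form a recursively open subset of $U$, uniformly in $F$. We forbid $F$ when this set and the complement of $S$ cover $U$. Since $U$ is compact, this event is semidecidable.

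Corollary 4 now gives an SFT $X$ covering $\Omega'$. Color $\mathcal T\in\mathcal Z$ by a point of $X$, with slab $Y$, and by a function $g:\mathbb Z^d\to\mathbb Z^r$ with $|g|\le w$. Require that the increments of $g$ be those of $h_{Y(\mathcal T)}-h_Y$. There is then a unique vertical placement of $Y$ for which $g=h_{Y(\mathcal T)}-h_Y$. For this placement, require $Y(\mathcal T)\subset Y$.

All these conditions are local. A colorable tiling lies in $\mathcal P(S\cap U,t)$, because tubes are convex. Conversely, any tiling of $\mathcal P(S\cap U,t)$ can be colored by taking $Y$ to be its full tube. ∎

### Proof of Theorem B

Write $E=\{(a,\alpha a+\beta)\}$ and put $W=\alpha[0,1]^d-[0,1]^r$. Then $Y(\mathcal T_0)=Y_\beta$. The hypotheses on the slope say that $\alpha$ is computable and that its rotation is free.

If $E$ has a computable point, take $\beta_0=\beta$. If the slope lies in no proper rational subspace, then $H=\mathbb R^r$, and we take $\beta_0=0$. In both cases $\beta\in\Theta$. No point $\beta+\gamma(m)$ lies on $\partial W$, so $Y_\beta$ is a limit of generic slabs. Hence $Y_\beta\in\Omega$.

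By Theorem 6, $\Omega$ is minimal. So it is exactly the set of slabs of the tilings in the hull of $\mathcal T_0$. In each of these tilings, the lifted tiles are precisely the unit $d$-faces whose vertices all lie in the slab.

Impose this last property on $\mathcal Z$. It is a local rule, and it makes the slab determine the tiling up to translation. Color $\mathcal T$ by a point of the SFT $X$ of Theorem 6, and require that its slab be $Y(\mathcal T)$. The colorable tilings are exactly the hull. This proves assertion 1.

Consider the colored tilings that have, at the origin, the least vertex of a fiber of $f$. They form a compact cross-section of the translation action, homeomorphic to $X$. Two of them are translates exactly when the corresponding points of $X$ lie in the same orbit. Closed invariant sets, and invariant measures up to normalization, therefore correspond to those of $X$. Assertions 2 and 3 follow from Theorem 6. ∎

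## 7. Proof of Theorem C

We recall the definition from [6]. Let $(Z_a)$ be finitely many disjoint open subsets of $\mathbb T^r$ with dense union. A finite pattern $\omega$ is allowed if
$$Z_\omega=\bigcap_u\,(Z_{\omega(u)}-\alpha u)$$
is nonempty. The partition is *Markov* if the resulting subshift is an SFT and, for each of its configurations, the closures of the sets $Z_\omega$ over growing boxes shrink to a single point.

**1 ⇒ 2.** Apply Theorem 6 with $W=[0,1]^r$ and $\beta_0=0$.

**2 ⇒ 3.** Let $\pi:X\to\mathbb T^r$ be the factor map, and write $[\omega]$ for the cylinder of a pattern $\omega$. Put $Z_a=\{\beta:\pi^{-1}(\beta)\subset[a]\}$. These sets are open and disjoint, and their union has full measure. Moreover,
$$Z_\omega=\{\beta:\pi^{-1}(\beta)\subset[\omega]\}.$$
By minimality, the points of $X$ that are alone in their fiber are dense. So $Z_\omega\ne\emptyset$ exactly when $\omega$ occurs in $X$, and the subshift of the partition is $X$. The shrinking property follows from $\overline{Z_\omega}\subset\pi([\omega])$ and the continuity of $\pi$.

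**3 ⇒ 4.** Sending a configuration to its single point is a factor map.

**4 ⇒ 1.** We adapt the compactness argument of [1, 2]. Let $\pi:X\to\mathbb T^r$ be a factor map from an SFT with shift $\sigma$. Fix a locally constant, rational-valued map $g=\pi+\eta$ with $|\eta|<1/10$. Fix also a rational matrix $\alpha'$ whose entries are within $1/10$ of those of $\alpha$. Both $g$ and $\alpha'$ are finite data.

The representative of $g(\sigma^{e_i}x)-g(x)$ nearest to $\alpha'e_i$ is a rational-valued local function of $x$. It equals
$$\alpha e_i+\eta(\sigma^{e_i}x)-\eta(x).$$
Its sum over $\ell$ consecutive sites in direction $e_i$ is therefore within $1/5$ of $\ell\alpha e_i$.

Search for a box, large enough to evaluate this sum, on which all locally admissible patterns give sums within $2/5$ of each other. By compactness such a box exists. At least one of these patterns occurs in $X$. So any of the sums, divided by $\ell$, approximates $\alpha e_i$ within $1/\ell$. ∎

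**Remark.** For $d=2$, freeness is also necessary. If a nonfree rotation had a Markov partition, its SFT would contain a configuration with a nonzero period. A two-dimensional SFT with such a configuration contains a doubly periodic one, whose image in the torus has a finite orbit. Hence *a minimal $\mathbb Z^2$-rotation of a torus of positive dimension has a Markov partition if and only if it is free and computable.*

## References

1. Th. Fernique, M. Sablik, *Local rules for computable planar tilings*, AUTOMATA & JAC 2012, 133–141. arXiv:1208.2759.
2. Th. Fernique, M. Sablik, *Weak colored local rules for planar tilings*, Ergodic Theory Dynam. Systems 39 (2019). arXiv:1603.09485.
3. B. Durand, A. Romashchenko, A. Shen, *Fixed-point tile sets and their applications*, J. Comput. System Sci. 78 (2012).
4. B. Durand, A. Romashchenko, *The expressiveness of quasiperiodic and minimal shifts of finite type*, Ergodic Theory Dynam. Systems 41 (2021). arXiv:1802.01461.
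5. A. Callard, P. Guillon, L. Paviet Salomon, P. Vanier, *Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces*, arXiv:2609.28207.
6. S. Labbé, *Markov partitions for toral $\mathbb Z^2$-rotations featuring Jeandel–Rao Wang shift and model sets*, Ann. H. Lebesgue 4 (2021), 283–324.
7. S. Labbé, *Metallic mean Wang tiles II: the dynamics of an aperiodic computer chip*, arXiv:2403.03197.
8. S. Labbé, P. Selinger, *A construction of the hat tilings by a Markov partition*, arXiv:2604.20964.
9. J. Kari, S. Labbé, P. Mostert, *An aperiodic set of Wang tiles for every quadratic irrational*, arXiv:2606.24693.
10. N. Vereshchagin, *Matching rules for substitution and hierarchical tilings for any substitution with finite local complexity*, arXiv:2606.25005.
11. H. W. Lenstra, Jr., *Integer programming with a fixed number of variables*, Math. Oper. Res. 8 (1983).
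12. W. Cook, M. Hartmann, R. Kannan, C. McDiarmid, *On integer points in polyhedra*, Combinatorica 12 (1992).
13. M. Hartmann, *Cutting planes and the complexity of the integer hull*, Ph.D. thesis, Cornell University, 1989.
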